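# A one-page proof that the Shiryaev–Roberts rule is asymptotically optimal for dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pergamenchtchikov and Tartakovsky proved that the Shiryaev–Roberts rule is asymptotically pointwise and minimax optimal under local false-alarm constraints, provided the normalized log-likelihood ratio converges uniformly completely. Their proof and its later streamlined version pass through an auxiliary Bayesian problem and a limit theorem for running maxima. We give a direct proof from three elementary inequalities, each at a deterministic time. It uses no prior, no martingale inequality and no almost sure convergence, and it quotes no result. It covers both false-alarm classes, all the risks and moments, and the original thresholds. It also removes the condition on the window length and, for the unconditional constraint, the finite horizon.

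## 1. The theorem

Let $(\mathcal F_n)$ be the filtration of the observations. Let $\mathsf P_\infty$ be their law when there is no change, and $\mathsf P_\nu$ their law when the change occurs just after time $\nu\in\{0,1,\dots\}$. We use only two properties of the general model of [1]. First, $\mathsf P_\nu=\mathsf P_\infty$ on $\mathcal F_\nu$. Second, for $n>\nu$ the $\mathcal F_n$-measurable log-likelihood ratio $Z^\nu_n$ satisfies

$$\mathsf P_\nu(A)=\mathsf E_\infty\big[e^{Z^\nu_n}\mathbf 1_A\big]\qquad(A\in\mathcal F_n).\tag{1}$$

A *rule* is a stopping time with values in $\{1,2,\dots,\infty\}$. The Shiryaev–Roberts rule with threshold $h$ is

$$T=\inf\Big\{n\ge1:\ \sum_{\nu=0}^{n-1}e^{Z^\nu_n}\ge h\Big\}.$$

**Constraints.** Let $0<\beta<1$ and $L=|\log\beta|$. Let $1\le m<K$ be integers, the window and the horizon, written $m^*,k^*$ in [1]. The two classes of rules are

$$\begin{aligned}
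\mathcal H&=\{\tau:\ \mathsf P_\infty(k\le\tau<k+m)\le\beta\ \text{ for }1\le k\le K-m\},\\
\mathcal H^*&=\{\tau:\ \mathsf P_\infty(\tau<k+m\mid\tau\ge k)\le\beta\ \text{ for }1\le k\le K-m\}.
\end{aligned}$$

Clearly $\mathcal H^*\subseteq\mathcal H$. Remark 4 discusses a misprint in the definition of $\mathcal H^*$ in [1].

**Risks.** For $\ell>0$ put

$$\mathcal R_\nu(\tau)=\mathsf E_\nu\big[((\tau-\nu)^+)^\ell\big],\qquad
\mathcal R^*_\nu(\tau)=\mathsf E_\nu\big[(\tau-\nu)^\ell\mid\tau>\nu\big]=\frac{\mathcal R_\nu(\tau)}{\mathsf P_\infty(\tau>\nu)},$$

with $\mathcal R^*_\nu=\infty$ if the denominator vanishes. A *criterion* $\mathcal J$ is any one of

$$\mathcal R_\nu\ \ (\nu\text{ fixed}),\qquad \mathcal R^*_\nu\ \ (\nu\text{ fixed}),\qquad \sup_{\nu\ge0}\mathcal R_\nu,\qquad \max_{0\le\nu\le K}\mathcal R^*_\nu .$$

**Hypothesis.** As in [1], we assume uniform $r$-complete convergence. That is, for some $r\ge1$, some $I\in(0,\infty)$ and every $\varepsilon>0$,

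$$\sum_{n\ge1}n^{r-1}q_n<\infty,\qquad\text{where }\ q_n=q_n(\varepsilon)=\sup_{\nu\ge0}\mathsf P_\nu\big(|Z^\nu_{\nu+n}-In|>\varepsilon In\big).\tag{2}$$

For $r=1$ this is condition $(\mathbf A_2)$ of [1]. All asymptotics are as $\beta\to0$ unless stated otherwise.

**Theorem 1.** *Assume (2) and let $0<\ell\le r$. Let $m,K,h$ depend on $\beta$ so that*

$$h\ge K/\beta,\qquad \log h\sim L,\qquad K>L/I\ \text{ for all small }\beta.\tag{3}$$

*Then $T\in\mathcal H^*\subseteq\mathcal H$ for every $\beta$. For either class $\mathcal C\in\{\mathcal H,\mathcal H^*\}$ and every criterion $\mathcal J$,*

$$\inf_{\tau\in\mathcal C}\mathcal J(\tau)\ \sim\ \mathcal J(T)\ \sim\ (L/I)^\ell.\tag{4}$$

The main result of [1] consists of its Theorems 6–8 (Section 4.2). These are special cases of Theorem 1, as we check in Section 4.

## 2. Previous proofs and what is new

The proof in [1] has five components.

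- **(a)** It introduces a geometric prior and a Bayesian class of rules.
- **(b)** It controls false alarms by comparing $T$ with Shiryaev's posterior-probability rule, whose error bound is quoted from [5].
- **(c)** It passes from complete convergence to almost sure convergence, and then to a limit theorem for $\max_{j\le n}Z^\nu_{\nu+j}$. This feeds the change-of-measure lower bound of Lai [4] and Tartakovsky and Veeravalli [5].
- **(d)** It transfers the results through four inclusions between local and Bayesian classes, tuned by five auxiliary parameters.
- **(e)** It bounds the delay of $T$ by summing tail probabilities.

The simplest later proof I know is that of the same authors' composite-hypothesis theorem [2], specialized to one post-change law. It replaces (b) by Doob's submartingale inequality. It keeps the Bayesian reduction and the running-maximum condition, and it imports its delay bounds from [3].

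**What is new.**

1. The proof below eliminates (a)–(d), and does not need Doob's inequality either. Only the tail sum (e) remains, and it is proved here in full.
2. The window $m$ is arbitrary, and $h=K/\beta$ works for every $K>L/I$ with $\log K=o(L)$. The reduction in [1] forces $m\ge(1-o(1))L^2$ and $K=o(L^2\log L)$.
3. The same inequalities give optimality in $\mathcal H$ with an *infinite* horizon, under (2) alone (Theorem 2). Section 2 of [1] calls this the more natural problem, but says that it requires much stronger essential-supremum conditions. Lai [4] treated it under such conditions, using a window-limited CUSUM rule. To my knowledge Theorem 2 is new.

**Credit for the ingredients.** Viewing the Shiryaev–Roberts statistic as the density of $\sum_{\nu<n}\mathsf P_\nu$ is classical; see [6]. Inequality (5) below is the first-passage argument behind Doob's inequality, left unsummed. Its consequence (6) is well known [2, 9], but it is the unsummed form that yields Theorem 2. Step 2 is the tail sum of [1].

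Inequality (9) is the standard converse inequality of fixed-sample testing. It has been applied to sequential tests by Garivier and Kaufmann [7], and to i.i.d. change detection by Saha and Ramdas [8].

## 3. Proof of Theorem 1

Fix $\varepsilon\in(0,1)$.

**Step 1: $T$ satisfies the constraints.** On the event $\{T=n\}$ we have $h\le\sum_{\nu<n}e^{Z^\nu_n}$. Integrating over this event and using (1) gives

$$h\,\mathsf P_\infty(T=n)\le\sum_{\nu<n}\mathsf P_\nu(T=n).\tag{5}$$

Sum over $n\le K$. Each of the probability measures $\mathsf P_0,\dots,\mathsf P_{K-1}$ contributes at most $1$, so

$$\mathsf P_\infty(T\le K)\le K/h.\tag{6}$$

For $k+m\le K$ it follows that

$$\mathsf P_\infty(T\ge k+m\mid T\ge k)\ \ge\ \mathsf P_\infty(T>K)\ \ge\ 1-\beta .$$

Hence $T\in\mathcal H^*$.

**Step 2: upper bound for $T$.** Let $N=\lceil \log h/((1-\varepsilon)I)\rceil$. If $n\ge N$ and $T>\nu+n$, then $Z^\nu_{\nu+n}<\log h\le(1-\varepsilon)In$. Therefore

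$$\mathsf P_\nu(T>\nu+n)\le q_n\qquad(n\ge N,\ \nu\ge0).\tag{7}$$

By the mean value theorem, $(n+1)^\ell-n^\ell\le r(2n)^{r-1}$ for $n\ge1$. So for every $\nu$,

$$\mathcal R_\nu(T)=\sum_{n\ge0}\big((n+1)^\ell-n^\ell\big)\,\mathsf P_\nu(T>\nu+n)\ \le\ N^\ell+\sum_{n\ge1}r(2n)^{r-1}q_n .$$

The last sum is finite by (2), and depends on neither $\nu$ nor $\beta$. For $\nu\le K$, passing to $\mathcal R^*_\nu(T)$ divides by $\mathsf P_\infty(T>\nu)\ge\mathsf P_\infty(T>K)\to1$. Since $K\to\infty$, this includes any fixed $\nu$. Thus every criterion satisfies $\mathcal J(T)\le(1+o(1))N^\ell$.

**Step 3: lower bound for every rule.** Let $\tau\in\mathcal H$. Each time $1\le j<K$ lies in a constrained window, namely the one starting at $k=\min(j,K-m)$. So $\mathsf P_\infty(\tau=j)\le\beta$, and for small $\beta$,

$$\mathsf P_\infty(\tau\le L/I)\le\beta L/I=e^{-L+o(L)}.\tag{8}$$

Let $M=\lfloor(1-\varepsilon)L/I\rfloor$, so that $\nu+M\le L/I$ for fixed $\nu$ and small $\beta$. The event $A=\{\tau\le\nu+M\}$ belongs to $\mathcal F_{\nu+M}$. Split it according to whether $Z^\nu_{\nu+M}\le(1+\varepsilon)IM$, and apply (1):

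$$\mathsf P_\nu(A)\le e^{(1+\varepsilon)IM}\,\mathsf P_\infty(A)+\mathsf P_\nu\big(Z^\nu_{\nu+M}>(1+\varepsilon)IM\big).\tag{9}$$

The first term is at most $e^{-\varepsilon^2L+o(L)}$ by (8), and the second is at most $q_M$. Both bounds tend to $0$, and neither depends on $\tau$. Hence

$$\mathcal R^*_\nu(\tau)\ge\mathcal R_\nu(\tau)\ge M^\ell\,\mathsf P_\nu(A^c)\ge(1-o(1))M^\ell$$

uniformly in $\tau\in\mathcal H$. Taking $\nu=0$ gives the same bound for the two maximal criteria.

**Conclusion.** Since $T\in\mathcal C\subseteq\mathcal H$,

$$(1-o(1))M^\ell\le\inf_{\tau\in\mathcal C}\mathcal J(\tau)\le\mathcal J(T)\le(1+o(1))N^\ell .$$

Here $M\sim(1-\varepsilon)L/I$ and $N\sim(1-\varepsilon)^{-1}L/I$. Letting $\varepsilon\downarrow0$ proves (4). $\qquad\blacksquare$

## 4. The parameters of [1] satisfy (3)

The thresholds in [1] are $h=(1-a)/(\varrho a)$, where

$$\varrho=\frac1{(1+L)(1+|\log L|)},\qquad a=\beta(1-\varrho)^K\quad\text{or}\quad a=\frac{\beta(1-\varrho)^K}{1+\beta}.$$

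The first choice of $a$ is used in its Theorem 6, and the second in its Theorems 7 and 8. We check the three parts of (3) in order.

In both cases Bernoulli's inequality gives $1/a\ge(1+K\varrho)/\beta$. So for every $\beta\in(0,1)$,

$$\beta h\ge K+(1-\beta)/\varrho\ \ge K.\tag{10}$$

The respective assumptions $(\mathbf H_2)$ and $(\mathbf H_3)$ of [1] include $|\log a|\sim L$. Since $|\log\varrho|=o(L)$, we get $\log h\sim L$.

Finally, assumption $(\mathbf H_1)$ of [1] says that $\beta+(1+1/L)^{-(m+1)}=e^{-L+o(L)}$. The left side is at least $e^{-(m+1)/L}$. Hence $K\ge m+1\ge(1-o(1))L^2$, which exceeds $L/I$ for small $\beta$.

So Theorem 1 with $\ell=r=1$ gives Theorems 6 and 7 of [1], and with $0<\ell\le r$ it gives Theorem 8. This includes their assertion that $T$ belongs to the class for every $\beta\in(0,1)$.

## 5. Two further consequences of (5)

This section is not needed for Theorem 1. Steps 2 and 3 prove (4) for any class $\mathcal C$ containing $T$, provided that

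$$\log h\sim L,\qquad K\to\infty,\qquad \mathsf P_\infty(T\le K)\to0,\qquad \sup_{\tau\in\mathcal C}\mathsf P_\infty(\tau\le L/I)\le e^{-L+o(L)}.\tag{11}$$

In this section $K$ serves only as the range in the criterion $\max_{\nu\le K}\mathcal R^*_\nu$.

### Infinite horizon

Let

$$\mathcal H_\infty=\Big\{\tau:\ \sup_{k\ge1}\mathsf P_\infty(k\le\tau<k+m)\le\beta\Big\}.$$

The bound (6) grows with time, so it cannot place $T$ in this class. Inequality (5) can, because it converts the delay bound (7) into a false-alarm bound.

**Theorem 2.** *Assume (2) and let $0<\ell\le r$. Suppose $m\ge1$, $\log h\sim L$ and $(\beta h-m)/L\to\infty$. Let $K\to\infty$ with $K=o(h)$. Then $T\in\mathcal H_\infty$ for all small $\beta$, and (4) holds with $\mathcal C=\mathcal H_\infty$ for every criterion.*

*Proof.* Summing (5) over $k\le n<k+m$ gives

$$h\,\mathsf P_\infty(k\le T<k+m)\le\sum_{\nu<k+m}\mathsf P_\nu(T\ge k)\le m+\sum_{\nu<k}\mathsf P_\nu\big(T>\nu+(k-1-\nu)\big).$$

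The integers $k-1-\nu$ are distinct and nonnegative. By (7) with $\varepsilon=1/2$, the last sum is at most $N+\sum_{n\ge1}q_n=O(L)$, uniformly in $k$. For small $\beta$ we have $m+O(L)\le\beta h$, so $T\in\mathcal H_\infty$.

Every $\tau\in\mathcal H_\infty$ has $\mathsf P_\infty(\tau=j)\le\beta$ for all $j$, and hence satisfies (8). Together with (6), this gives (11). $\qquad\blacksquare$

One may take $h=(m+L^2)/\beta$ for any window with $\log m=o(L)$, including $m=1$. The original thresholds of [1] also qualify, by (10) and because $\varrho L\to0$. So the rules of [1] are optimal over the infinite horizon without modification.

### The Bayesian class

The Bayesian optimality theorems of [1] (its Theorems 3 and 4) are no longer needed for the main result, but they follow just as quickly. For $0<\varrho<1$ let $\Delta=\{\tau:p(\tau)\le\beta\}$, where

$$p(\tau)=\sum_{\nu\ge0}\varrho(1-\varrho)^\nu\,\mathsf P_\infty(\tau\le\nu)=\sum_{n\ge1}(1-\varrho)^n\,\mathsf P_\infty(\tau=n).$$

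**Theorem 3.** *Assume (2) and let $0<\ell\le r$. Suppose $\varrho\to0$, $|\log\varrho|=o(L)$ and $h=(1-\beta)/(\varrho\beta)$. Let $K\to\infty$ with $\beta(1-\varrho)^{-K}\to0$; for example, $K=\lceil L\rceil$. Then $T\in\Delta$ for every $\beta$, and (4) holds with $\mathcal C=\Delta$ for every criterion.*

*Proof.* Multiply (5) by $(1-\varrho)^n$, which is at most $(1-\varrho)^\nu$ for $\nu<n$, and sum over $n$:

$$h\,p(T)\le\sum_{\nu\ge0}(1-\varrho)^\nu\,\mathsf P_\nu(T>\nu)=\frac{1-p(T)}{\varrho}.$$

Thus $p(T)\le1/(1+\varrho h)=\beta$. By the second formula for $p$, every $\tau\in\Delta$ satisfies $\mathsf P_\infty(\tau\le t)\le\beta(1-\varrho)^{-t}$. Taking $t=K$ and $t=L/I$ gives the last two conditions of (11). The first two are immediate. $\qquad\blacksquare$

## 6. Remarks

1. **The lower bound needs less than (2).** Step 3 uses only that $\mathsf P_\nu(Z^\nu_{\nu+n}>(1+\varepsilon)In)\to0$ as $n\to\infty$, for the one $\nu$ in question. It therefore also proves the separate lower bounds of [1] (its Theorems 1 and 5), which assume almost sure convergence.

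2. **The horizon condition is sharp.** The constant rule $\tau\equiv K$ belongs to $\mathcal H^*$ and has $\mathcal R_0(\tau)=K^\ell$. So (4) fails if $\liminf K/L<1/I$.

3. **CUSUM is covered too.** We used only that the sum of the likelihood ratios is at least $h$ at time $T$, and that each of them is below $h$ before $T$. The CUSUM rule $\inf\{n:\max_{\nu<n}Z^\nu_n\ge\log h\}$ has both properties, so Theorems 1–3 hold for it verbatim.

4. **A misprint in [1].** The displayed definition of $\mathcal H^*$ there conditions on $\tau>k$. The sentence following it, the proof in its appendix, and [2] all condition on $\tau\ge k$, as we do.

   The reading $\tau>k$ would leave $\mathsf P_\infty(\tau=1)$ unconstrained and make the theorem false. For example, take an i.i.d. Gaussian mean shift. Stop at time $1$ on an event of $\mathsf P_0$-probability $1-\beta$, and otherwise run $T$ afresh from the second observation. This rule meets the misprinted constraint, yet $\mathsf E_0\tau=1+\beta\,\mathsf E_0T\to1$.

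5. **Scope.** I make no claim about the *conditional* constraint over an infinite horizon. The verification of hypothesis (2) for particular Markov models, in Sections 5–6 of [1], is a separate question and is not treated here.
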